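# A short proof of the variance asymptotics for the local Weyl law on random hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meriaz computed the large-genus variance of the smoothed local Weyl law at a random point of a Weil–Petersson random hyperbolic surface. We give a short proof of his theorem. The main term is Plancherel's formula on the hyperbolic plane, and one pointwise bound on the Selberg kernel controls all the analytic errors. The proof applies to general test functions and to windows that shrink like $1/\log g$.

## 1. Introduction

Let $X$ be a closed hyperbolic surface of genus $g$, chosen with the Weil–Petersson probability measure. Let $z$ be a uniformly random point of $X$, and write $A=4\pi(g-1)$ for the area. Let $(\varphi_j)$ be an orthonormal basis of Laplace eigenfunctions, with eigenvalues $\frac14+r_j^2$. For an even function $h$ whose Fourier transform $\hat h(u)=\frac1{2\pi}\int_{\mathbb R}h(r)e^{-iru}\,dr$ is smooth and compactly supported, put
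$$N_h(X,z)=\sum_{j\ge0}h(r_j)\,|\varphi_j(z)|^2 .$$
Write $\omega(r)=r\tanh \pi r$.

**Theorem 1.** *Let $g\ge3$ and $R\ge1$. Let $\hat h$ be real, even, smooth and supported in $[-R,R]$, and put $M=\|\hat h'\|_\infty$. Then*
$$\mathbb E\,N_h=\frac1{4\pi}\int_{\mathbb R}h\,\omega+O\Big(\frac{Me^{cR}}g\Big),\qquad
\operatorname{Var}N_h=\frac1{2\pi A}\int_{\mathbb R}h^2\omega+O\Big(\frac{M^2}{g}+\frac{M^2e^{cR}}{g^2}\Big),$$
*where $c$ and the implied constants are absolute.*

**Corollary 2.** *Let $f$ be even with $\hat f\in C_c^\infty(\mathbb R)$. There is $c_f>0$ such that for all $g\geq 3$, $\tau>0$ and $L\ge1$, the function $h(r)=f(L(r-\tau))+f(L(r+\tau))$ satisfies*
$$\mathbb E\,N_h=\frac1{4\pi}\int_{\mathbb R}h(r)\,r\tanh\pi r\,dr+O_f\Big(\frac{(1+\tau)e^{c_fL}}{g}\Big),$$
$$\operatorname{Var}N_h=\frac1{4\pi(g-1)}\,\frac{\tau\tanh\pi\tau}{\pi L}\,\|f\|_{L^2(\mathbb R)}^2+O_f\Big(\frac{(1+\tau)^2}{L^2g}\Big)+O_f\Big(\frac{(1+\tau)^2e^{c_fL}}{L^2g^2}\Big).$$

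### Previous work

Rudnick [Ru] found the mean and variance of the global statistic $\sum_j h(r_j)$. The local result is the main theorem of Meriaz [Me, Theorem 1.1]. It is Corollary 2 with error $O_{f,L,\tau}(g^{-1})$ in the mean and $O_{f,\tau}(L^{-2}g^{-1})+O_{f,L,\tau}(g^{-2})$ in the variance.

To my knowledge, his is the only previous proof. It obtains the main term through complete elliptic integrals, their asymptotics, tabulated integral identities and an oscillatory integral estimate. For the remainder it develops a theory of length-minimising loops. It also uses three earlier results on random surfaces: the count of non-simple geodesics [MP, Proposition 4.5], the count of tangles [MT, Theorem 5], and Rudnick's formula for the mean [Ru, Proposition 4.1].

### What is new

1. **The main term needs no special functions and no oscillatory estimates.** Mirzakhani's formula gives a cylinder with core length $\ell$ the weight $\cosh\ell-1$. With the weight $\sinh \ell$ instead, the contribution of primitive loops is *exactly* twice the squared $L^2$ norm of the Selberg kernel. The difference of the weights and all iterated loops are then bounded in absolute value (§3).
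2. **The three results on random surfaces just listed are not used.** Non-simple closed geodesics are never counted, and one calculation gives both moments. The simplicity and disjointness of shortest loops follow from a single triangle inequality (Lemma 5).
3. **The conclusion is stronger.** It covers general $h$ and is uniform in all parameters. In particular, the last error in Corollary 2 is absorbed by the preceding one whenever $L\le c_f^{-1}\log g$.

From [Me] I keep the unfolding to cylinders, the idea of looking at the two shortest loops, and the use of inequality (6) below. No result of [Me] is assumed. Lemma 5 is a hyperbolic version of the planarity of Toussaint's relative neighbourhood graph [To]. Lemma 4 is a first-moment computation of the kind made in [Mi2, MT].

**Conventions.** By homogeneity we assume $M=1$ until the proof of Corollary 2. We write $U\ll V$ if $|U|\le cV$, and $U\lesssim V$ if $|U|\le e^{cR}V$, where $c$ is an absolute constant. Since $R\ge1$, the first relation implies the second. Closed geodesics are primitive and unoriented.

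## 2. Standard facts

Write $X=\Gamma\backslash\mathbb H$. When $z\in\mathbb H$ is understood, put $|\gamma|=d(z,\gamma z)$ for $\gamma\in\Gamma$.

**The Selberg transform** ([Se]; [Iw, §1.8 and §7.4]). The kernel
$$k(\rho)=-\frac1{\sqrt2\,\pi}\int_\rho^\infty\frac{\hat h'(u)\,du}{\sqrt{\cosh u-\cosh\rho}}\tag{1}$$
is bounded and vanishes for $\rho\ge R$. The pre-trace formula is
$$N_h=k(0)+S,\qquad k(0)=\frac1{4\pi}\int_{\mathbb R}h\,\omega,\qquad S(z)=\sum_{\gamma\ne1}k(|\gamma|).\tag{2}$$
Write $k(\rho)=\kappa(s)$ with $s=\sinh(\rho/2)$. A disc of radius $\rho$ has area $4\pi s^2$, so Plancherel's formula reads
$$8\pi\int_0^\infty\kappa(s)^2\,s\,ds=\frac1{4\pi}\int_{\mathbb R}h^2\omega.\tag{3}$$
This is the formula for $k(0)$ applied to the convolution $k*k$, whose transform is $h^2$.

**Hyperbolic geometry** ([Bu, §1.6]; [FM, §§1.1–1.2]). Each $\gamma\ne1$ lies in a unique maximal cyclic subgroup $C\le\Gamma$. This subgroup is the centraliser of $\gamma$ and is its own normaliser. Conjugacy classes of such subgroups correspond to closed geodesics. We call $C$ *simple* if its geodesic is simple.

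A non-contractible simple closed curve is isotopic to a simple closed geodesic. For disjoint, pairwise non-isotopic curves, one ambient isotopy does this simultaneously. Two disjoint isotopic non-contractible simple closed curves bound an annulus.

If the geodesic of $C$ has length $\ell$, conjugate $C$ so that it is generated by $z\mapsto e^\ell z$, and write $z=e^t(x+i)$. The cylinder $C\backslash\mathbb H$ is $\{0\le t<\ell,\ x\in\mathbb R\}$, with area element $dt\,dx$. The distance formula $\sinh\frac12d(z,z')=|z-z'|/(2\sqrt{\operatorname{Im}z\operatorname{Im}z'})$ gives
$$\sinh\tfrac12d(z,e^{\pm n\ell}z)=\sinh(n\ell/2)\sqrt{1+x^2}\qquad(n\geq 1).\tag{4}$$
In particular, if a nontrivial element of $C$ moves $z$ by at most $D$, then
$$\ell\le D\quad\text{and}\quad |x|\le e^{D/2}/\ell.\tag{5}$$
Such points therefore occupy area at most $2e^{D/2}$ in the cylinder.

If $\alpha,\beta\in\Gamma$ do not commute, then at every $z$ we have [Be, Theorem 8.3.1]
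$$\sinh(|\alpha|/2)\,\sinh(|\beta|/2)\ge1.\tag{6}$$

**Weil–Petersson volumes.** Let $V_{g,n}(\ell_1,\dots,\ell_n)$ be the volume of the moduli space of genus $g$ surfaces with these boundary lengths. Put $V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$.

Fix a topological type of $m$-tuples of disjoint simple closed geodesics. Mirzakhani's integration formula ([Mi1]; [MP, Theorem 2.2]) says that the expected counting measure of their length vectors has density
$$\theta\,\frac{V_{\rm cut}(\ell_1,\dots,\ell_m)}{V_g}\,\ell_1\cdots\ell_m .\tag{7}$$
Here $V_{\rm cut}$ is the product of the volumes for the pieces obtained by cutting along the tuple, and $\theta\in(0,1]$ depends only on the type. For one non-separating geodesic and $g\ge3$, we have $\theta=\frac12$. We also use three volume estimates:
$$V_{g,n}(\ell_1,\dots,\ell_n)\le e^{(\ell_1+\dots+\ell_n)/2}\,V_{g,n},\tag{8}$$
$$\frac{V_{g-1,2}(\ell,\ell)}{V_g}=\Big(\frac{\sinh(\ell/2)}{\ell/2}\Big)^2+O\Big(\frac{(1+\ell)e^{\ell}}g\Big),\tag{9}$$
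$$\sum_{i=1}^{g-1}V_{i,1}V_{g-i,1}+V_{0,3}V_{g-2,3}\ll \frac{V_g}g.\tag{10}$$
Estimate (8) is [Mi2, (3.7)], and (10) is contained in [MP, Lemma 3.2]. Estimate (9) combines [MZ, Theorem 1.4] with [MP, Proposition 3.1], as corrected in [AM].

## 3. One cylinder

For a maximal cyclic subgroup $C$, let $S_C(z)=\sum_{\gamma\in C\setminus\{1\}}k(|\gamma|)$. By (4), $S_C(z)=K(\ell,x)$, where
$$K(\ell,x)=2\sum_{n\ge1}\kappa\Big(\sinh(n\ell/2)\sqrt{1+x^2}\Big).$$
For $p=1,2$ put
$$G_p(\ell)=\int_{\mathbb R}K(\ell,x)^p\,dx,\qquad I_p=\int_0^\infty G_p(\ell)\,(\cosh\ell-1)\,d\ell .$$

**Lemma 3.** *For $p=1,2$, the function $G_p$ vanishes for $\ell>R$ and satisfies $G_p(\ell)\lesssim\ell^{-2}$. Moreover,*
$$I_1\lesssim1,\qquad I_2=\frac1{2\pi}\int_{\mathbb R}h^2\omega+O(1).$$

*Proof.* **The kernel bound.** For $v\geq 0$ we have $\cosh(\rho+v)-\cosh\rho\ge\sinh\rho\,\sinh v$. Also $\sinh\rho=2s\sqrt{1+s^2}\ge2s^{3/2}$. Hence (1) gives
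$$\kappa(s)\ll\frac1{\sqrt{\sinh\rho}}\int_0^\infty\frac{dv}{\sqrt{\sinh v}}\ll s^{-3/4}.\tag{11}$$
Let $K_1$ be the term $n=1$ of $K$, including the factor 2. Put $b(\ell)=\sinh(\ell/2)^{-3/4}$ and $T(\ell)=\sum_{n\ge2}b(n\ell)$. By (11),
$$K_1\ll b(\ell)(1+x^2)^{-3/8},\qquad K-K_1\ll T(\ell)(1+x^2)^{-3/8}.\tag{12}$$
Since $b$ is decreasing and integrable, $b(\ell)+T(\ell)\le\ell^{-1}\int_0^\infty b\ll\ell^{-1}$. Thus $K\ll\ell^{-1}(1+x^2)^{-3/8}$, which gives $G_2\ll\ell^{-2}$. By (5), $K$ vanishes unless $\ell\le R$ and $|x|\le e^{R/2}/\ell$. This gives the support statement and $G_1\lesssim\ell^{-2}$, and hence $I_1\lesssim1$.

**The main term.** The map $(\ell,x)\mapsto(u,v)=\sinh(\ell/2)\cdot(1,x)$ is a diffeomorphism onto the half-plane $u>0$, and $\sinh\ell\,d\ell\,dx=4\,du\,dv$. Polar coordinates and (3) give
$$\iint K_1^2\sinh\ell\,d\ell\,dx=16\iint_{u>0}\kappa\big(\sqrt{u^2+v^2}\big)^2\,du\,dv=16\pi\int_0^\infty\kappa(s)^2s\,ds=\frac1{2\pi}\int_{\mathbb R}h^2\omega .$$

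**The error.** The difference between $I_2$ and this quantity is
$$\iint\Big[(K^2-K_1^2)(\cosh\ell-1)-K_1^2\,(1-e^{-\ell})\Big]\,d\ell\,dx .$$
By (12) and the integrability of $(1+x^2)^{-3/4}$, it is
$$\ll\int_0^\infty\Big[T\,(b+T)(\cosh\ell-1)+b^2\,(1-e^{-\ell})\Big]\,d\ell .$$
For $\ell\le1$ the two terms are $O(1)$ and $O(\ell^{-1/2})$. For $\ell\ge1$ we have $b\ll e^{-3\ell/8}$ and $T\ll e^{-3\ell/4}$, so both terms are $O(e^{-\ell/8})$. The integral is therefore a finite absolute constant. ∎

## 4. Simple closed geodesics

Call a simple closed geodesic *exceptional* if either

- it separates $X$ and has length at most $4R$; or
- it is a boundary curve of an embedded geodesic pair of pants that has connected complement and all three boundary lengths at most $4R$.

**Lemma 4.** *The expected number of exceptional geodesics is $\lesssim1/g$. For $p=1,2$,*
$$\mathbb E\Big[\sum_{\sigma\ \mathrm{simple}}\ell_\sigma\, G_p(\ell_\sigma)\Big]-I_p\lesssim\frac1g,\tag{13}$$
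*where $\ell_\sigma$ is the length of the closed geodesic $\sigma$.*

*Proof.* We apply (7) to lengths at most $4R$. By (9), the density of non-separating simple geodesics differs from $(\cosh\ell-1)/\ell$ by $\lesssim\ell/g$. By (8) and (10), the total density of separating ones is $\lesssim\ell/g$. Since $\ell^2G_p(\ell)\lesssim1$ and $G_p$ vanishes for $\ell>R$, this proves (13). It also bounds the expected number of exceptional geodesics of the first kind.

In the second kind, the complement of the pair of pants has genus $g-2$ and three boundary curves. By (7), (8) and (10), the density of such triples on $[0,4R]^3$ is $\lesssim V_{0,3}V_{g-2,3}/V_g\ll1/g$. ∎

## 5. Points with two short loops

Fix $z\in\mathbb H$. Let $\alpha$ minimise $|\cdot|$ on $\Gamma\setminus\{1\}$, and let $\beta$ minimise it on $\Gamma\setminus\langle\alpha\rangle$.

**Lemma 5.** *The segments $[z,\alpha z]$ and $[z,\beta z]$ project to simple loops in $X$ that meet only at their base point.*

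*Proof.* Call a segment $[p,q]$ between distinct points of the orbit $\Gamma z$ an *edge* if no orbit point $y$ has both $d(y,p)<d(p,q)$ and $d(y,q)<d(p,q)$. The set of edges is $\Gamma$-invariant, and no edge has an orbit point in its interior.

If $\gamma$ is a shortest element outside some subgroup, then $[z,\gamma z]$ is an edge. Otherwise some $\delta\in\Gamma$ would have $|\delta|<|\gamma|$ and $|\delta^{-1}\gamma|<|\gamma|$. Then $\delta$ and $\delta^{-1}\gamma$ would lie in the subgroup, and so would $\gamma$. Thus both our segments are edges.

Suppose two distinct edges share an interior point $o$. They are not collinear, since one would then contain an endpoint of the other in its interior. Among their four endpoints let $y$ be nearest to $o$, and let $[p,q]$ be the other edge. Then
$$d(y,p)<d(y,o)+d(o,p)\le d(q,o)+d(o,p)=d(p,q),$$
and likewise $d(y,q)<d(p,q)$. This is a contradiction, so distinct edges have disjoint interiors.

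No nontrivial element of $\Gamma$ preserves an edge, since it would fix the midpoint. Our two edges are not translates of each other, since $\beta\ne\alpha^{\pm1}$. Their interiors therefore project injectively to disjoint arcs that avoid the base point. ∎

Let $B\subset X$ be the image of the set of $z$ at which two non-commuting elements both have $|\gamma|\le R$.

**Lemma 6.**

(a) *If $z\notin B$, all $\gamma$ with $|\gamma|\le R$ lie in one simple subgroup.*

(b) *If $z\in B$, then $\sum_{\gamma\ne1}|k(|\gamma|)|\lesssim1$.*

(c) $\mathbb E\operatorname{area}(B)\lesssim1/g$.

*Proof.* By Lemma 5, $\langle\alpha\rangle$ is a simple maximal cyclic subgroup. In particular $\beta$ does not commute with $\alpha$. Since $|\alpha|\le|\beta|$, we have $z\in B$ exactly when $|\beta|\le R$. This proves (a). From now on let $z\in B$.

(b) By (6), $\sinh(|\alpha|/2)\ge2e^{-R/2}$, so $|\alpha|\ge e^{-R}$. Each term of the sum is therefore $\lesssim1$, by (11). The open discs of radius $e^{-R}/2$ about the orbit points are disjoint. Those with $|\gamma|\le R$ lie in a disc of radius $R+1$. Comparing areas shows that the number of nonzero terms is $\lesssim1$.

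(c) Let $P$ be a regular neighbourhood of the two loops of Lemma 5. If their ends alternate around the base point, $P$ is a one-holed torus whose boundary represents $\alpha\beta\alpha^{-1}\beta^{-1}$. Otherwise $P$ is a pair of pants whose boundary curves represent $\alpha$, $\beta$ and one of $\alpha\beta^{\pm1}$. All these elements are nontrivial, because $\alpha$ and $\beta$ do not commute. They all move $z$ by at most $4R$.

We claim that some boundary curve of $P$ is isotopic to an exceptional geodesic. This is clear if one of them separates $X$. If none does, every component of $X\setminus P$ is bounded by at least two of them. Then $P$ is a pair of pants and $X\setminus P$ is connected. No two of the three curves together separate $X$, so no two are isotopic. Their geodesics thus bound a pair of pants with connected complement, which proves the claim.

So every point of $B$ is moved at most $4R$ by an element representing an exceptional geodesic. By (5), each exceptional geodesic accounts for area at most $2e^{2R}$. Now apply Lemma 4. ∎

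## 6. Proofs of the main results

*Proof of Theorem 1.* For $p=1,2$ consider the $\Gamma$-invariant function
$$D_p(z)=\sum_{C\ \mathrm{simple}}S_C(z)^p,$$
where the sum is locally finite. Outside $B$ we have $S^p=D_p$, by Lemma 6(a). On $B$ both functions are at most $\big(\sum_{\gamma\neq 1}|k(|\gamma|)|\big)^p\lesssim1$ in absolute value, by Lemma 6(b). Hence Lemma 6(c) gives
$$\mathbb E\int_X|S^p-D_p|\lesssim\frac1g .$$
The conjugates of $C$ are indexed by $C\backslash\Gamma$, so the sum over one conjugacy class unfolds to $\int_{C\backslash\mathbb H}S_C^p=\ell\,G_p(\ell)$. Therefore
$$\int_XD_p=\sum_{\sigma\ \mathrm{simple}}\ell_\sigma G_p(\ell_\sigma).$$
Using (13) and dividing by $A$, we obtain for the average over $(X,z)$
$$\mathbb E[S^p]-\frac{I_p}A\lesssim\frac1{g^2}\qquad(p=1,2).$$
By Lemma 3, $\mathbb E[S]\lesssim1/g$. With (2), this is the formula for the mean. It also shows that $\operatorname{Var}N_h=\mathbb E[S^2]-\mathbb E[S]^2$ differs from $I_2/A$ by $\lesssim g^{-2}$. Inserting the value of $I_2$ from Lemma 3 completes the proof. ∎

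*Proof of Corollary 2.* We may take $f$ real on $\mathbb R$. Indeed, the mean is linear in $f$, while $\operatorname{Var}N_h=\mathbb E|N_h-\mathbb EN_h|^2$ and $\|f\|_{L^2}^2$ are additive over real and imaginary parts.

Choose $a\ge1$ with $\operatorname{supp}\hat f\subset[-a,a]$. Since $\hat h(u)=\frac2L\cos(\tau u)\hat f(u/L)$, Theorem 1 applies with $R=aL$ and $M=O_f((1+\tau)/L)$. It remains to evaluate the main term. By evenness,
$$\frac1{2\pi}\int_{\mathbb R} h^2\omega=\frac1{\pi L}\int_{\mathbb R} f(v)^2\,\omega(\tau+v/L)\,dv+\frac1\pi\int_{\mathbb R} f(L(r-\tau))\,f(L(r+\tau))\,\omega(r)\,dr .$$
The function $\omega$ is Lipschitz and $f$ decays rapidly, so the first term is
$$\frac{\tau\tanh\pi\tau}{\pi L}\,\|f\|_{L^2(\mathbb R)}^2+O_f(L^{-2}).$$
Since $0\le\omega(r)\le\frac12(|r-\tau|+|r+\tau|)$, the second term is at most $L^{-2}\|f\|_\infty\int_{\mathbb R}|vf(v)|\,dv$ in absolute value. The corollary follows with $c_f=ca$. ∎
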